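\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\LSH}{\mathit{LSH}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof that strong hypercontractivity and the strong
logarithmic Sobolev inequality are equivalent on stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldredge proved that, for the heat kernel measure of a stratified Lie
group, strong hypercontractivity on log-subharmonic functions is
equivalent to a strong logarithmic Sobolev inequality, and that both
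follow from the classical logarithmic Sobolev inequality. We give a
short proof, with the same constants, which needs neither Gaussian heat
kernel bounds nor convolution. A two-point Harnack inequality makes the
dilation semigroup strongly continuous on all of $L^p$, and one can then
regularize by averaging over dilations. In a separate final section we
confirm Eldredge's conjecture that the $L^p$ to $L^q$ estimate extends
to every log-subharmonic function in $L^p$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This paper concerns a theorem of N.~Eldredge \cite{E} about dilations of
log-subharmonic functions on a stratified Lie group. Our purpose is to
give it a simpler proof.

We first recall where the theorem comes from. E.~Nelson \cite{Nelson}
found the exact time after which the Ornstein--Uhlenbeck semigroup
contracts $L^p$ of Gaussian measure into $L^q$. L.~Gross \cite{Gross75}
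showed that such estimates are equivalent to a logarithmic Sobolev
inequality, by differentiating a norm whose exponent varies with time.
On holomorphic functions the semigroup acts by dilation, and S.~Janson
\cite{Janson} proved that the shorter time $\frac12\log(q/p)$ is then
enough. This is \emph{strong hypercontractivity}. It was extended to
complex manifolds in \cite{Gross99} and to stratified complex Lie groups
in \cite{EGS}. P.~Graczyk, T.~Kemp and J.-J.~Loeb \cite{GKL10,GKL15}
passed from holomorphic functions to log-subharmonic functions on
$\mathbb{R}^n$, and identified the equivalent infinitesimal statement,
the \emph{strong logarithmic Sobolev inequality}. Eldredge's theorem is
the counterpart of their result for heat kernel measures on stratified
groups.

Formally the equivalence is Gross's computation. The work lies in
justifying it inside a class of functions which cannot be truncated. The
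proof in \cite{E}, the only one we know of, starts from sharp two-sided
Gaussian bounds on the heat kernel. It deduces estimates for ratios of
heat kernels, mollifies by group convolution, controls the derivatives of
the mollified functions through polynomial relations between left- and
right-invariant vector fields, and differentiates by means of uniform
integrability. Its estimates for dilation and convolution each lose some
integrability, which is recovered by a further approximation.

Our starting point is that dilation loses nothing. One rescaling of
Harnack's inequality shows that the dilations form a strongly continuous
semigroup of bounded operators on each full space $L^p$,
$1\le p<\infty$. Such a semigroup has its own mollifiers, the time
averages, and these preserve log-subharmonicity. No gradient estimate for
them is needed, because for a log-subharmonic function the derivative
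along dilations controls the gradient. The proof thus reduces to four
short lemmas, one in each of Sections \ref{sec-groups}--\ref{sec-diff}.

Several ingredients are borrowed. The differentiation scheme is that of
\cite{Gross75}. The passage from the classical to the strong logarithmic
Sobolev inequality follows \cite{GKL10} and \cite{E}, and our Lemma
\ref{lem-parts} is a variant of \cite[Lemma 2.21]{E} in which a
Caccioppoli-type absorption replaces the hypotheses on derivatives. Time
averaging is the textbook proof that a generator is densely defined
\cite[Section II.1]{EN}. On $\mathbb{R}^n$, a uniform bound on dilations
is one of the \emph{hypotheses} of \cite{GKL15} (it is part of
``Euclidean regularity''), and a density theorem like our Lemma
\ref{lem-average} is proved there by dilated convolution. Our
contribution is to observe that the uniform bound holds for these heat
kernel measures, and that together with time averaging it is all one
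needs.

\subsection{Statement of results}

Let $G$ be a stratified Lie group with Haar measure $m$, sub-gradient
$\nabla$, sub-Laplacian $\Delta$, heat kernel $\rho_s$ and dilations
$\delta_\lambda$; see Section \ref{sec-groups}. Let $E$ be the vector
field generating the dilations, and put
\[
  T_tf=e^{-tE}f=f\circ\delta_{e^{-t}},\qquad t\ge0 .
\]
Fix $s>0$. The spaces $L^p$ and norms $\|\cdot\|_p$ refer to the
probability measure $d\mu=\rho_s\,dm$. As in \cite{E}, $L^{1+}$ is
$\bigcup_{q>1}L^q$, the notation $f\in W^{1,1+}$ means
$f,|\nabla f|\in L^{1+}$, and $\LSH$ is the class of positive
$f\in C^2(G)$ with $\Delta\log f\ge0$. We write
\[
  \Ent(f)=\int f\log f\,d\mu-\|f\|_1\log\|f\|_1 .
\]
Fix $c,\beta\ge0$, and set
\[
  t_J(p,q)=c\log(q/p),\qquad M(p,q)=\exp\bigl(\beta(p^{-1}-q^{-1})\bigr).
\]
The three properties to be compared are the following.
\begin{itemize}
\item The \textbf{classical logarithmic Sobolev inequality}:
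\begin{equation}\label{LSI}\tag{LSI}
  \Ent(f)\le\frac{cs}{2}\int\frac{|\nabla f|^2}{f}\,d\mu+\beta\|f\|_1,
  \qquad 0\le f\in C^1(G)\cap L^1 .
\end{equation}
\item The \textbf{strong logarithmic Sobolev inequality}:
\begin{equation}\label{sLSI}\tag{sLSI}
  \Ent(f)\le c\int Ef\,d\mu+\beta\|f\|_1,
  \qquad f\in\LSH\cap W^{1,1+}.
\end{equation}
\item \textbf{(Partial) strong hypercontractivity}: whenever
$0<p\le q<\infty$ and $t\ge t_J(p,q)$,
\begin{equation}\label{sHC}\tag{sHC}
  \|T_tf\|_q\le M(p,q)\|f\|_p,\qquad f\in\LSH\cap L^q .
\end{equation}
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{E}}]\label{thm-main}
On every stratified Lie group, with the same constants $c,\beta$
throughout,
\[
  \text{\eqref{LSI}}\ \Longrightarrow\ \text{\eqref{sLSI}}\
  \Longleftrightarrow\ \text{\eqref{sHC}}.
\]
\end{theorem}

The three implications are Theorems \ref{thm-LSI-sLSI},
\ref{thm-sHC-sLSI} and \ref{thm-sLSI-sHC}. No result of \cite{E} is used
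in proving them.

\begin{remark}\label{rem-meaning}
The term $\int Ef\,d\mu$ calls for some care. Corollary 2.16 of \cite{E}
asserts that $|\nabla f|\in L^{1+}$ implies $Ef\in L^{1+}$. The argument
there expands $E$ in left-invariant fields from all layers, whereas
$\nabla$ involves only the first layer, so we do not rely on this
assertion. We show instead that for $f\in\LSH\cap L^1$ the integral always
exists in $[0,\infty]$ as a limit over cutoffs, and equals the Lebesgue
integral whenever that is defined. (If $c=0$, the term is omitted.)

Nothing depends on this convention. When \eqref{sLSI} is the conclusion,
we prove it for all $f\in\LSH\cap L^{1+}$. When it is the hypothesis, we
use it only for functions with $f,|\nabla f|,Ef\in L^{1+}$.
\end{remark}

It is conjectured in \cite[Remark 1.4]{E} that the assumption $f\in L^q$
in \eqref{sHC} can be relaxed to $f\in L^p$. We prove this in Section
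\ref{sec-Lp}. That section does use Gaussian bounds, and it plays no part
in the proof of Theorem \ref{thm-main}.

\begin{theorem}\label{thm-Lp}
If \eqref{sHC} holds, then the same inequality holds for all
$f\in\LSH\cap L^p$.
\end{theorem}

\begin{remark}
Whether every stratified group satisfies \eqref{LSI} for some constants
was open when \cite{E} was written. A recent preprint of F.~Baudoin and
G.~Yang \cite[Theorem E and Proposition 5.1]{BY} gives an affirmative
answer. We do not use it, and it does not replace Theorem
\ref{thm-main}, which compares the three properties for prescribed
$c$ and $\beta$.
\end{remark}

\section{Stratified Lie groups and hypoelliptic heat kernels}
\label{sec-groups}

\subsection{Definitions and standard facts}

References for this subsection are \cite{BLU,Folland,VSC}. A connected,
simply connected Lie group $G$, with identity $e$, is \textbf{stratified}
if its Lie algebra is $V_1\oplus\dots\oplus V_k$, where $V_1\ne0$,
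$[V_1,V_j]=V_{j+1}$ and $V_{k+1}=0$. For $\lambda>0$, the \textbf{dilation}
$\delta_\lambda$ is the automorphism of $G$ whose differential is
multiplication by $\lambda^j$ on $V_j$. We set
$Ef=\frac{d}{dt}\big|_{t=0}f\circ\delta_{e^t}$, so that for $f\in C^1(G)$,
pointwise,
\[
  \partial_tT_tf=-ET_tf=-T_tEf .
\]
Fix an inner product on $V_1$, and extend an orthonormal basis of $V_1$ to
left-invariant vector fields $X_i$. Then $\nabla f=(X_if)_i$ and
$\Delta=\sum_iX_i^2$. The operator $\Delta$ is symmetric with respect to
$m$, and
\begin{equation}\label{eq-scale}
  \nabla(f\circ\delta_\lambda)=\lambda(\nabla f)\circ\delta_\lambda,
  \qquad
  \Delta(f\circ\delta_\lambda)=\lambda^2(\Delta f)\circ\delta_\lambda .
\end{equation}

The \textbf{heat kernel} $\rho_\tau$ is the convolution kernel of
$e^{\tau\Delta/4}$. It is a positive probability density, it is smooth on
$(0,\infty)\times G$, and $\partial_\tau\rho_\tau=\frac14\Delta\rho_\tau$.
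It scales according to
\begin{equation}\label{eq-rho-scale}
  \int(f\circ\delta_\lambda)\,\rho_\tau\,dm=\int f\rho_{\lambda^2\tau}\,dm .
\end{equation}

The only estimate we quote for Theorem \ref{thm-main} is the following
two-point case of the classical parabolic Harnack inequality. It goes
back to Bony \cite{Bony}; see \cite[Theorem IV.3.1]{VSC}.

\begin{theorem}\label{thm-harnack}
There is a constant $C$ such that $u(1,e)\le Cu(2,e)$ for every positive
smooth solution of $\partial_\tau u=\frac14\Delta u$ on
$(0,\infty)\times G$.
\end{theorem}

\subsection{The dilation semigroup}

\begin{lemma}\label{lem-C0}
For $1\le p<\infty$, the map $(t,g)\mapsto T_tg$ is continuous from
$[0,\infty)\times L^p$ to $L^p$.
\end{lemma}

\begin{proof}
Let $x\in G$ and $0<h\le s/2$. By left invariance and \eqref{eq-scale},
Theorem \ref{thm-harnack} applies to
$u(\tau,y)=\rho_{s-2h+h\tau}(x\,\delta_{\sqrt h}\,y)$. It gives
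\[
  \rho_{s-h}(x)\le C\rho_s(x).
\]
Hence, by \eqref{eq-rho-scale},
\[
  \|T_tg\|_p^p=\int|g|^p\rho_{se^{-2t}}\,dm\le C\|g\|_p^p,
  \qquad 0<t\le\tfrac12\log2 .
\]
By the semigroup law, the operators $T_t$ are uniformly bounded for $t$ in
any bounded interval. It is therefore enough that $t\mapsto T_tg$ be
continuous for a dense set of $g\in L^p$. For bounded continuous $g$ this
follows from dominated convergence.
\end{proof}

\section{Log-subharmonic functions}\label{sec-LSH}

If $f\in\LSH$, then $f^r\in\LSH$ for $r>0$, and $T_tf\in\LSH$ by
\eqref{eq-scale}. Since $f^2\Delta\log f=f\Delta f-|\nabla f|^2$, a
positive $f\in C^2(G)$ belongs to $\LSH$ exactly when
\begin{equation}\label{eq-LSH}
  |\nabla f|^2\le f\,\Delta f .
\end{equation}
In particular, $\Delta f\ge0$ for $f\in\LSH$.

Fix $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ near $e$. Put
$\chi_n=\chi\circ\delta_{1/n}$ and $\phi_n=\chi_n^2$. Then
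$0\le\phi_n\le1$ and $\phi_n\to1$ pointwise, so Fatou's lemma gives
$\int\phi_ng\,d\mu\to\int g\,d\mu$ for every measurable $g\ge0$. The same
follows for every $g$ whose Lebesgue integral is defined.

\begin{lemma}\label{lem-parts}
If $f\in\LSH\cap L^1$, then
\begin{equation}\label{eq-parts}
  \int Ef\,d\mu:=\lim_{n\to\infty}\int\phi_n\,Ef\,d\mu
  =\frac s2\int\Delta f\,d\mu\ \in[0,\infty].
\end{equation}
\end{lemma}

\begin{proof}
For $u\in C_c^2(G)$, differentiate
$\int(u\circ\delta_\lambda)\rho_s\,dm=\int u\rho_{\lambda^2s}\,dm$ at
$\lambda=1$. The heat equation and the symmetry of $\Delta$ give
\begin{equation}\label{eq-compact}
  \int Eu\,d\mu=\frac s2\int\Delta u\,d\mu .
\end{equation}
We take $u=\phi_nf$. By \eqref{eq-scale}, both $|\nabla\chi_n|$ and
$|\Delta\phi_n|$ are at most $K/n$ for some constant $K$. By
\eqref{eq-LSH}, $2\chi_n|\nabla f|\le\phi_n\Delta f+f$. Thus
\[
  |\Delta(\phi_nf)-\phi_n\Delta f|
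  \le4\chi_n|\nabla\chi_n||\nabla f|+f|\Delta\phi_n|
  \le\frac{3K}{n}(\phi_n\Delta f+f),
\]
and \eqref{eq-compact} becomes
\[
  \int\phi_nEf\,d\mu+\int fE\phi_n\,d\mu
  =\Bigl(\frac s2+O(1/n)\Bigr)\int\phi_n\Delta f\,d\mu+O(1/n).
\]
The functions $E\phi_n=(E\phi_1)\circ\delta_{1/n}$ are uniformly bounded
and tend to $0$ pointwise, so $\int fE\phi_n\,d\mu\to0$. Now let
$n\to\infty$.
\end{proof}

\begin{definition}
For $1<q<\infty$, let $\D_q=\{f\in\LSH: f\in L^q,\ Ef\in L^q\}$.
\end{definition}

\begin{corollary}\label{cor-gradient}
$\D_q\subset W^{1,1+}$.
\end{corollary}

\begin{proof}
If $f\in\D_q$, then $\Delta f\in L^1$ by \eqref{eq-parts}. By
\eqref{eq-LSH} and H\"older's inequality,
$|\nabla f|\le f^{1/2}(\Delta f)^{1/2}\in L^{2q/(q+1)}$, and
$2q/(q+1)>1$.
\end{proof}

\section{Averaging and approximation}\label{sec-average}

For $h>0$ and continuous $g$, define
\[
  A_hg=\frac1h\int_0^hT_tg\,dt .
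\]
Then $A_hg\to g$ pointwise as $h\downarrow0$. If also $g\in L^p$ with
$1\le p<\infty$, then Lemma \ref{lem-C0} and Minkowski's integral
inequality show that $A_hg\in L^p$ and $A_hg\to g$ in $L^p$.

\begin{lemma}\label{lem-average}
Let $1<q<\infty$ and $f\in\LSH\cap L^q$. Then $A_hf\in\D_q$, and
\begin{equation}\label{eq-limsup}
  \limsup_{h\downarrow0}\int EA_hf\,d\mu\le\int Ef\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The function $A_hf$ is positive and $C^2$. By \eqref{eq-LSH} for $T_tf$
and the Cauchy--Schwarz inequality,
\[
  |\nabla A_hf|\le\frac1h\int_0^h(T_tf)^{1/2}(\Delta T_tf)^{1/2}\,dt
  \le(A_hf)^{1/2}(\Delta A_hf)^{1/2},
\]
so $A_hf\in\LSH$. Moreover $EA_hf=(f-T_hf)/h\in L^q$, so $A_hf\in\D_q$.

Next, \eqref{eq-scale} gives $\Delta T_tf=e^{-2t}T_t\Delta f$, whence
$\Delta A_hf\le A_h\Delta f$. If $\Delta f\in L^1$, then
$A_h\Delta f\to\Delta f$ in $L^1$, and \eqref{eq-limsup} follows from
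\eqref{eq-parts}. Otherwise the right side of \eqref{eq-limsup} is
$+\infty$.
\end{proof}

\section{Differentiation under the integral sign}\label{sec-diff}

We now carry out Gross's computation on $\D_q$. Leaving the speed $\kappa$
free will let us treat all times $t\ge t_J$ together.

\begin{lemma}\label{lem-diff}
Let $f\in\D_q$ and $\kappa\ge0$. For $1\le r<q$ put
\[
  f_r=T_{\kappa\log r}(f^r),\qquad
  \alpha(r)=\log\frac{\|T_{\kappa\log r}f\|_r}{M(1,r)} .
\]
Then $f_r\in\D_{q/r}$, $\alpha\in C^1([1,q))$, and
\begin{equation}\label{eq-alpha}
  r^2\|f_r\|_1\,\alpha'(r)
  =\Ent(f_r)-\kappa\int Ef_r\,d\mu-\beta\|f_r\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\max(1,f,|Ef|)\in L^q$. Since $f^r\le F^r$ and $|E(f^r)|\le rF^r$,
we have $f^r\in\D_{q/r}$. By Lemma \ref{lem-C0}, $f_r\in\D_{q/r}$ too. The
chain rule gives, pointwise,
\[
  \partial_rf_r
  =T_{\kappa\log r}\bigl[f^r\log f-\kappa f^{r-1}Ef\bigr]
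  =\frac1r\bigl(f_r\log f_r-\kappa Ef_r\bigr).
\]
For $r$ in a compact subset of $[1,q)$, the function in square brackets is
bounded in absolute value by a constant times $F^q$. By dominated
convergence it depends continuously on $r$ as an element of $L^1$, and by
Lemma \ref{lem-C0} so does $\partial_rf_r$. Applying Fubini's theorem to
$f_r=f+\int_1^r\partial_af_a\,da$, we find that $v(r)=\|f_r\|_1$ is $C^1$,
with
\[
  rv'(r)=\int f_r\log f_r\,d\mu-\kappa\int Ef_r\,d\mu .
\]
Finally $\alpha=(\log v+\beta)/r-\beta$, so
$r^2v\alpha'=rv'-v\log v-\beta v$. This is \eqref{eq-alpha}.
\end{proof}

\section{Proofs of the main results}

\subsection{LSI implies sLSI}

\begin{theorem}\label{thm-LSI-sLSI}
If \eqref{LSI} holds, then the inequality in \eqref{sLSI} holds for all
$f\in\LSH\cap L^{1+}$.
\end{theorem}

\begin{proof}
By \eqref{eq-LSH} and \eqref{eq-parts},
\[
  \frac s2\int\frac{|\nabla f|^2}{f}\,d\mu
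  \le\frac s2\int\Delta f\,d\mu=\int Ef\,d\mu . \qedhere
\]
\end{proof}

\subsection{sHC implies sLSI}

\begin{theorem}\label{thm-sHC-sLSI}
If \eqref{sHC} holds, then the inequality in \eqref{sLSI} holds for all
$f\in\LSH\cap L^{1+}$.
\end{theorem}

\begin{proof}
First let $f\in\D_q$, and take $\kappa=c$ in Lemma \ref{lem-diff}. By
\eqref{sHC}, $\alpha(r)\le\alpha(1)$ for $1\le r<q$. Hence
$\alpha'(1)\le0$, which by \eqref{eq-alpha} is the desired inequality.

Now let $f\in\LSH\cap L^q$ with $q>1$. Since $A_hf\in\D_q$,
\[
  \Ent(A_hf)\le c\int EA_hf\,d\mu+\beta\|A_hf\|_1 .
\]
As $h\downarrow0$ we have $\|A_hf\|_1\to\|f\|_1$. Because $x\log x$ is
bounded below, Fatou's lemma gives $\Ent(f)\le\liminf\Ent(A_hf)$. We
conclude by \eqref{eq-limsup}.
\end{proof}

\subsection{sLSI implies sHC}

\begin{theorem}\label{thm-sLSI-sHC}
If \eqref{sLSI} holds, then \eqref{sHC} holds.
\end{theorem}

\begin{proof}
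Suppose $p<q$. Since $t_J(1,q/p)=t_J(p,q)$ and $M(1,q/p)=M(p,q)^p$, we may
replace $f$ by $f^p$ and assume $p=1$. Write $t=\kappa\log q$, so that
$\kappa\ge c$.

Let $f\in\D_q$. By Lemma \ref{lem-diff} and Corollary \ref{cor-gradient},
\eqref{sLSI} applies to each $f_r$. It remains true with $\kappa$ in place
of $c$, because $\int Ef_r\,d\mu\ge0$. Hence $\alpha'\le0$ by
\eqref{eq-alpha}, and so
\[
  \|T_{\kappa\log r}f\|_r\le M(1,r)\|f\|_1,\qquad 1\le r<q .
\]
Letting $r\uparrow q$, Fatou's lemma gives $\|T_tf\|_q\le M(1,q)\|f\|_1$.
For general $f\in\LSH\cap L^q$, apply this to $A_hf\in\D_q$ and let
$h\downarrow0$, using Fatou's lemma on the left and $L^1$ convergence on
the right.

Finally suppose $p=q$. The case $t=0$ is trivial. If $t>0$, then
$t\ge t_J(p',q)$ for all $p'<q$ close to $q$, so
$\|T_tf\|_q\le M(p',q)\|f\|_{p'}\le M(p',q)\|f\|_q$. Let $p'\uparrow q$.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

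\section{A weaker integrability hypothesis}\label{sec-Lp}

It remains to prove Theorem \ref{thm-Lp}. Let $d(x)$ be the
Carnot--Carath\'eodory distance from $e$ to $x$, so that
$d(xy)\le d(x)+d(y)$ and $d(\delta_\lambda x)=\lambda d(x)$. We now use
the sharp Gaussian bounds of \cite[Theorem IV.4.2]{VSC} and
\cite[Theorem 1]{Var}: whenever $0<a<\tau<b$, there is a constant $K$ with
\begin{equation}\label{eq-gauss}
  K^{-1}e^{-d(x)^2/a}\le\rho_\tau(x)\le Ke^{-d(x)^2/b},\qquad x\in G .
\end{equation}
In particular, $e^{-d^2/a}$ is $m$-integrable for every $a>0$. Throughout
this section \eqref{sHC} is assumed.

\begin{lemma}\label{lem-growth}
If $f\in\LSH\cap L^1$, $t\ge0$ and $0<r<e^{2t}$, then $T_tf\in L^r$.
\end{lemma}

\begin{proof}
We first claim that for all $x\in G$ and $\tau>0$,
\begin{equation}\label{eq-mean}
  f(x)\le\int f(xy)\rho_\tau(y)\,dm(y).
\end{equation}
The right side is $\|g\|_1$, where $g(y)=f(x\,\delta_{\sqrt{\tau/s}}\,y)$
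is log-subharmonic. If it is finite, then Fatou's lemma and \eqref{sHC}
with $p=q=1$ give $g(e)\le\liminf_{u\to\infty}\|T_ug\|_1\le\|g\|_1$,
proving the claim.

Given $0<\sigma<s$, choose $0<\tau<\eta<s-\sigma$. By \eqref{eq-gauss} and
the Cauchy--Schwarz inequality,
\[
  \frac{\rho_\tau(y)}{\rho_s(xy)}
  \le K'\exp\left(\frac{(d(x)+d(y))^2}{\sigma+\eta}-\frac{d(y)^2}{\eta}\right)
  \le K'e^{d(x)^2/\sigma}.
\]
So \eqref{eq-mean} gives $f\le K'\|f\|_1e^{d^2/\sigma}$. For any $b>s$, it
follows that $(T_tf)^r\rho_s$ is at most a constant times
$\exp\bigl((re^{-2t}/\sigma-1/b)d^2\bigr)$. This is $m$-integrable when
$\sigma$ and $b$ are close enough to $s$.
\end{proof}

\begin{lemma}\label{lem-half}
We have $c\ge\frac12$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi\in V_1$, and let $\ell(\exp v)=\langle v_1,\xi\rangle$,
where $v_1$ is the $V_1$ component of $v$. Then $|\nabla\ell|=1$,
$\Delta\ell=0$, $T_t\ell=e^{-t}\ell$ and $|\ell|\le d$. Thus
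$e^{a\ell}\in\D_q$ for all $a>0$ and $q>1$. For
$\psi(a)=\int e^{a\ell}\,d\mu$, identity \eqref{eq-parts} reads
$a\psi'(a)=\frac s2a^2\psi(a)$, so $\psi(a)=e^{sa^2/4}$. Now \eqref{sHC}
for $e^{a\ell}$, with $p=1$, $q=2$ and $t=c\log2$, says that
\[
  2^{1-2c}\,\frac{sa^2}{4}\le\frac\beta2+\frac{sa^2}{4}.
\]
Let $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Lp}]
The case $p=q$ is part of \eqref{sHC}, so after replacing $f$ by $f^p$ we
may assume $p=1<q$. By Fatou's lemma it is enough to treat
$t=c\log q+\epsilon$ with $\epsilon>0$. Choose an integer $N\ge1$ so large
that $\theta=q^{1/N}<e^{2\epsilon}$, and put
\[
  g_j=T_{\epsilon+jc\log\theta}f,\qquad 0\le j\le N .
\]
By Lemma \ref{lem-half}, $\theta^{j+1}<e^{2\epsilon}\theta^{2cj}$, so
$g_j\in L^{\theta^{j+1}}$ by Lemma \ref{lem-growth}. Hence \eqref{sHC}
applies to $g_j$ and gives
\[
  \|g_{j+1}\|_{\theta^{j+1}}\le M(\theta^j,\theta^{j+1})\|g_j\|_{\theta^j},
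  \qquad 0\le j<N .
\]
The product of these $N$ constants is $M(1,q)$. Therefore
\[
  \|T_tf\|_q\le M(1,q)\|T_\epsilon f\|_1\le M(1,q)\|f\|_1,
\]
where the last step is \eqref{sHC} with both exponents equal to $1$.
\end{proof}

\end{document}
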